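\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\tomega}{\tilde\omega}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{CP}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Rc}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title[Almost maximal volume and the Bochner formula]{A Bochner proof of metric rigidity for K\"ahler manifolds of almost maximal volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Datar, Seshadri and Song that a K\"ahler manifold with a positive Ricci lower bound and nearly the largest possible volume is close to complex projective space in the Gromov-Hausdorff sense. The main step is a Bochner formula for sections of $\sO(1)$, followed by an average over Fubini-Study geodesics. The proof uses no limit spaces, Ricci flow or $K$-stability, and it bounds the distance by a power of the volume deficit.
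\end{abstract}

\maketitle

\section{Introduction}

This note concerns compact connected K\"ahler manifolds $(M^n,\omega)$ with
\begin{equation}\label{eq:ric}
\Rc(\omega)\geq\omega .
\end{equation}
Write $\Vol(M,\omega)=\int_M\omega^n$, and let $\omega_{\PP^n}$ be the Fubini-Study metric with Einstein constant one. By a theorem of Zhang \cite{Z}, which extends work of Berman-Berndtsson \cite{BB} and Fujita \cite{F} on K\"ahler-Einstein metrics, $(\PP^n,\omega_{\PP^n})$ is the unique maximizer of the volume under \eqref{eq:ric}. Datar, Seshadri and Song \cite{DSS} showed that this maximum is stable, as Colding \cite{Col} had done for the sphere in Riemannian geometry. Our purpose is to give a simple proof of their theorem, in the following effective form.

\begin{thm}\label{thm:main}
There are constants $\delta_0(n),C(n)>0$ with the following property. If $0<\delta\leq\delta_0$, and $(M^n,\omega)$ satisfies \eqref{eq:ric} and
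$$\Vol(M,\omega)>(1-\delta)\Vol(\PP^n,\omega_{\PP^n}),$$
then
$$d_{GH}\Big((M,\omega),(\PP^n,\omega_{\PP^n})\Big)\leq C\delta^{\kappa},\qquad \kappa=\frac{1}{(2n+1)(4n+1)}.$$
In particular, the distance is less than any given $\vep>0$ once $\delta\leq\delta(\vep,n)$.
\end{thm}

The argument in \cite{DSS} begins with the theorem of Y.~Liu \cite[Appendix]{Z} that $M$ is biholomorphic to $\PP^n$. It then takes a Gromov-Hausdorff limit, shows that the limit is a K\"ahler-Einstein variety using \cite{TW,DS} or \cite{LS}, and identifies this variety by $K$-stability. The related eigenvalue pinching theorems of Chu-Wang-Zhang \cite{CWZ} and Wang \cite{W} also go through limit spaces. We work instead with a single metric on $\PP^n$. For a section $s$ of $\sO(1)$, the function $|s|^2+|\nabla s|^2$ turns out to be almost subharmonic. As a result, an orthonormal basis of sections defines an almost $1$-Lipschitz map to the Fubini-Study metric. The K\"ahler class gives the opposite inequality between distances on average, and the two inequalities together force the distances to be close. This is special to $\PP^n$, and we do not recover the convergence theorem of \cite{DSS} for other K\"ahler-Einstein manifolds.

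The Bochner formula for $\nabla s$ is standard, and is used for instance in \cite{DS} to obtain gradient bounds. The point here is that for $\sO(1)$ it gives the sharp constant. Averaging over geodesics is a device familiar from \cite{Col,CC}, and the idea of combining a one-sided bound on the metric with control of the volume appears in \cite{APS}.

Liu's theorem could simply be quoted, but its proof relies on stability thresholds, so we include a short one that does not. It combines two recent ideas. The first is to apply Bochner vanishing to a Wronskian, as in the proof of Zhang's inequality presented by Datar and Seshadri \cite{DSe}. The second is to use a rational curve of low degree, as in the work of Li-Miao \cite{LM} and Li-Miao-Zhang \cite{LMZ}, who found the optimal volume gap. Beyond textbook material, the only results we quote are a lower bound for the Green function \cite{BM} and the characterization of $\PP^n$ by rational curves \cite{CMSB}.

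\section{Proof of the main theorem}

We begin with the case of projective space. Let $\omega_{FS}=\omega_{\PP^n}/(n+1)$, which lies in $2\pi c_1(\sO(1))$. Throughout, $C$ is a constant that depends only on $n$ and may change from line to line, and $\Delta=g^{j\bar k}\partial_j\partial_{\bar k}$ is half the Riemannian Laplacian.

\begin{thm}\label{thm:pn}
There is $\eta_0(n)>0$ such that the following holds for $0<\eta\leq\eta_0$. If $\omega\in2\pi c_1(\sO(1))$ is a K\"ahler metric on $\PP^n$ with
$$\Rc(\omega)\geq(n+1-\eta)\omega,$$
then there is an automorphism $\sigma$ of $\PP^n$ such that the distance functions $d$ of $\omega$ and $d_0$ of $\omega_0=\sigma^*\omega_{FS}$ satisfy
$$\sup|d-d_0|\leq C\eta^\kappa .$$
\end{thm}

We recall two facts about a closed Riemannian manifold $X^m$ with $\Rc\geq0$, diameter at most $D$, and volume measure $\mu$ normalized to have mass one.

\begin{itemize}
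\item[(A)] If $u$ is smooth and $\Delta u\geq-a$ for a constant $a\geq0$, then
$$\sup u\leq\int u\,d\mu+C(m)D^2a.$$
\item[(B)] If $u\geq0$ is $\Lambda$-Lipschitz and $\int u\,d\mu\leq a$ with $0<a\leq1$, then
$$\sup u\leq(\Lambda D+1)\,a^{1/(m+1)}.$$
\end{itemize}
The first is Green's formula together with the lower bound $-C(m)D^2/\Vol(X)$ for the Green function of mean zero \cite[Theorem 3.2]{BM}. For the second, Bishop-Gromov comparison gives $\mu(B(x,r))\geq(r/D)^m$ for $0<r\leq D$. Averaging $u$ over this ball yields $u(x)\leq\Lambda r+(D/r)^ma$, and we take $r=Da^{1/(m+1)}$.

\begin{proof}[Proof of Theorem \ref{thm:pn}]
We take $\eta_0\leq1$, and decrease it finitely many times below. Then $\Rc(\omega)\geq\omega$, so the diameter is at most $D=\pi\sqrt{2n-1}$ by Myers' theorem. Let $\mu=\omega^n/(2\pi)^n$. Give $\sO(1)$ a Hermitian metric with curvature $\omega$, and give $H^0(\PP^n,\sO(1))$ the norm
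$$\|s\|^2=(n+1)\int|s|^2\,d\mu .$$

\begin{lem}\label{lem:jet}
There is a constant $A=1+C\eta$ such that every $s\in H^0(\PP^n,\sO(1))$ satisfies, at every point,
$$|s|^2+|\nabla s|^2\leq A\|s\|^2 .$$
\end{lem}

\begin{proof}
We compute in normal coordinates at a point. Since $s$ is holomorphic and the curvature is $\omega$, we have $\nabla_{\bar k}\nabla_js=-g_{j\bar k}s$. Therefore
\begin{equation}\label{eq:b0}
\Delta|s|^2=|\nabla s|^2-n|s|^2 .
\end{equation}
Differentiating once more, and then commuting derivatives on $T^*\PP^n\otimes\sO(1)$, we get
$$\sum_k\nabla_k\nabla_{\bar k}\nabla_js=-\nabla_js,\qquad
\sum_k\nabla_{\bar k}\nabla_k\nabla_js=-(n+1)\nabla_js+\sum_lR_{j\bar l}\nabla_ls .$$
Hence
$$\Delta|\nabla s|^2=\sum_{j,k}|\nabla_k\nabla_js|^2+n|s|^2-(n+2)|\nabla s|^2+\Rc(\nabla s,\nabla s).$$
Adding \eqref{eq:b0}, we find that $e=|s|^2+|\nabla s|^2$ satisfies
$$\Delta e\geq\Rc(\nabla s,\nabla s)-(n+1)|\nabla s|^2\geq-\eta\sup e .$$
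Integrating \eqref{eq:b0} gives $\int e\,d\mu=\|s\|^2$. So $\sup e\leq\|s\|^2+C\eta\sup e$ by (A), and the last term can be absorbed when $\eta$ is small.
\end{proof}

Choose an orthonormal basis $s_0,\dots,s_n$ of $H^0(\PP^n,\sO(1))$. The map $\sigma=[s_0:\dots:s_n]$ is an automorphism of $\PP^n$, and we set $\omega_0=\sigma^*\omega_{FS}$.

\begin{lem}\label{lem:lip}
We have $\omega_0\leq\la^2\omega$ for a constant $\la=1+C\eta^{1/(2n+1)}$.
\end{lem}

\begin{proof}
Let $\rho=\sum_j|s_j|^2$, so that $\int\rho\,d\mu=1$. Neither $\rho$ nor $\omega_0$ is affected by a unitary change of basis. Given a point $x$ and a $(1,0)$-vector $v$ at $x$ with $|v|_\omega=1$, we may therefore assume that $s_1,\dots,s_n$ vanish at $x$, and also that $\nabla_vs_j=0$ for $j\geq2$. Near $x$ we have $\omega_0=\ddbar\log\big(1+\sum_{j\geq1}|s_j/s_0|^2\big)$. By Lemma \ref{lem:jet}, at the point $x$,
$$\rho=|s_0|^2\leq A,\qquad|\partial\rho|\leq|s_0||\nabla s_0|\leq A,\qquad|v|^2_{\omega_0}=\frac{|\nabla_vs_1|^2}{|s_0|^2}\leq\frac A\rho .$$
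The first two bounds show that $A-\rho$ is nonnegative and $C$-Lipschitz. Its mean is $A-1=C\eta$, so (B) gives $\rho\geq1-C\eta^{1/(2n+1)}$ everywhere. The third bound now proves the lemma.
\end{proof}

In particular $d_0\leq\la d$. The reverse inequality holds on average, for a purely cohomological reason. Let $\mu_0=\omega_0^n/(2\pi)^n$.

\begin{lem}\label{lem:avg}
$\displaystyle\iint d(x,y)\,d\mu_0(x)\,d\mu_0(y)\leq\iint d_0(x,y)\,d\mu_0(x)\,d\mu_0(y).$
\end{lem}

\begin{proof}
The group $G\cong PU(n+1)$ of holomorphic isometries of $\omega_0$ acts transitively on the unit tangent bundle of $\omega_0$. Let $dg$ be its Haar probability measure. For any real tangent vector $v$ with $|v|_{\omega_0}=1$, the vector $g_*v$ is then uniformly distributed on that bundle, and so
$$\Big(\int_G|g_*v|_\omega\,dg\Big)^2\leq\int_G|g_*v|^2_\omega\,dg=\frac1n\int\mathrm{tr}_{\omega_0}\omega\,d\mu_0=\frac{\int\omega\wedge\omega_0^{n-1}}{\int\omega_0^n}=1 .$$
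If $\gamma$ is a unit speed minimizing $\omega_0$-geodesic from $x$ to $y$, it follows that
$$\int_Gd(gx,gy)\,dg\leq\int_0^{d_0(x,y)}\int_G|g_*\gamma'(t)|_\omega\,dg\,dt\leq d_0(x,y).$$
Now integrate in $(x,y)$ against the $G$-invariant measure $\mu_0\otimes\mu_0$.
\end{proof}

To finish, we may assume $\la\leq2$. Consider the function $u=\la d-d_0$ on $\PP^n\times\PP^n$. By Lemma \ref{lem:lip} we have $0\leq u\leq2D$, and $u$ is $C$-Lipschitz for the product of $\omega$ with itself. By Lemma \ref{lem:avg},
$$\int u\,d(\mu_0\otimes\mu_0)\leq(\la-1)\sup d_0\leq C(\la-1).$$
Lemma \ref{lem:lip} also shows that $\la^{4n}\mu\otimes\mu-\mu_0\otimes\mu_0$ is a nonnegative measure, and its mass is $\la^{4n}-1$. Hence
$$\int u\,d(\mu\otimes\mu)\leq C(\la-1)+2D(\la^{4n}-1)\leq C\eta^{1/(2n+1)} .$$
The product has real dimension $4n$, nonnegative Ricci curvature and diameter at most $2D$, so (B) gives $u\leq C\eta^\kappa$. Thus $|d-d_0|\leq u+(\la-1)D\leq C\eta^\kappa$.
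\end{proof}

We turn next to Liu's theorem, which we prove with an explicit constant (weaker than the optimal one in \cite{LMZ}).

\begin{thm}\label{thm:gap}
If $(M^n,\omega)$ satisfies $\Rc(\omega)\geq(n+1)\omega$ and $M$ is not biholomorphic to $\PP^n$, then
$$\int_M\omega^n\leq\big(1-(n+1)^{-(n+1)}\big)(2\pi)^n .$$
\end{thm}

Recall that a nonconstant map $f:\PP^1\to M$ is \emph{free} if $f^*TM$ is a sum of line bundles of nonnegative degree. By Cho, Miyaoka and Shepherd-Barron \cite[Corollary 0.4]{CMSB}, a Fano $n$-fold other than $\PP^n$ contains a free rational curve with $\deg f^*(-K_M)\leq n$; see \cite[Section 2]{LM} for this formulation. Small deformations of a free curve are free and cover an open set \cite[Section II.3]{K}, so $f$ can be chosen to meet any given nonempty Zariski open set.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
The manifold $M$ is Fano, so $H^2(M,\RR)=H^{1,1}(M,\RR)$. Multiplying $\omega$ by a constant slightly less than one makes the Ricci inequality strict, and it then survives the addition of a small harmonic form. We may therefore assume that $\alpha=[\omega]/2\pi$ is rational. For large and divisible $k$, take a Hermitian holomorphic line bundle $L$ with curvature $k\omega$. By asymptotic Riemann-Roch,
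$$N:=\dim H^0(M,L)=\frac{\alpha^n}{n!}k^n+o(k^n).$$
Put $c=n/(n+1)$. We will bound the vanishing of sections of $L$ in two ways.

\begin{lem}[cf.\ \cite{DSe}]\label{lem:wr}
There is a nonempty Zariski open set $U\subset M$ such that, for every $x\in U$ and every basis $s_1,\dots,s_N$ of $H^0(M,L)$,
$$\sum_i\ord_xs_i\leq ckN .$$
\end{lem}

\begin{proof}
The determinant $W=\det(s_i(x_j))$ is a nonzero section of $L\boxtimes\dots\boxtimes L$ on $M^N$, independent of the basis up to a constant factor. Let $w$ be the least order of vanishing of $W$ at a point of the form $(x,\dots,x)$. The Taylor terms of degree $w$ at these points define a nonzero holomorphic section of $\Sym^w\big((T^*M)^{\oplus N}\big)\otimes L^N$ on $M$. This bundle embeds in a direct sum of copies of $(T^*M)^{\otimes w}\otimes L^N$. Let $\tau$ be a nonzero component of the section. The Bochner formula gives
$$\Delta|\tau|^2\geq\big((n+1)w-nkN\big)|\tau|^2,$$
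and integrating shows that $w\leq ckN$. If $x\in U:=\{\tau\neq0\}$, then $W$ has order exactly $w$ at $(x,\dots,x)$, while each term of the determinant has order $\sum_i\ord_xs_i$ there. Hence $\sum_i\ord_xs_i\leq w$.
\end{proof}

Choose a free curve $f$ that meets $U$ and has $\deg f^*(-K_M)\leq n$. The Ricci bound gives $\deg f^*L\leq ck$. Pick $p\in\PP^1$ with $x=f(p)\in U$ and $df_p\neq0$. Trivialize $L$ near $x$, and take coordinates $z_1,\dots,z_n$ centered at $x$ in which $f$, near $p$, parametrizes the $z_1$-axis.

\begin{lem}\label{lem:curve}
If $z^\beta$ is a monomial of least degree in the Taylor series at $x$ of a nonzero section $s\in H^0(M,L)$, then $\beta_1\leq ck$.
\end{lem}

\begin{proof}
Let $j$ be the least order of vanishing of $s$ at a point of $f(\PP^1)$. The Taylor terms of degree $j$ along $f$ define a nonzero section of $\Sym^j(f^*T^*M)\otimes f^*L$. As $f$ is free, this bundle is a sum of line bundles of degree at most $ck$, so the section vanishes to order at most $ck$ at $p$. Near $p$ its components are, up to constants, the $j$-th partial derivatives of $s$ along the curve, and these vanish to order at least $|\beta|-j$ at $p$. Thus $|\beta|-j\leq ck$. On the other hand, $s$ vanishes to order at least $j$ at every point of the $z_1$-axis, so $\beta_2+\dots+\beta_n\geq j$.
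\end{proof}

Order the monomials first by degree and then lexicographically. By Gaussian elimination, $H^0(M,L)$ has a basis whose Taylor series begin with distinct monomials $z^{\beta^1},\dots,z^{\beta^N}$. Lemmas \ref{lem:wr} and \ref{lem:curve} give
$$\frac{kN}{n+1}\leq\sum_{i=1}^N\big(k-|\beta^i|\big)\leq\sum_{\beta\in\ZZ_{\geq0}^n,\ \beta_1\leq ck}\big(k-|\beta|\big)_+ .$$
Dividing by $k^{n+1}$ and letting $k\to\infty$, we obtain
$$\frac{\alpha^n}{(n+1)!}\leq\int_{y\in\RR^n_{\geq0},\ y_1\leq c}(1-y_1-\dots-y_n)_+\,dy=\frac{1-(1-c)^{n+1}}{(n+1)!}.$$
Since $1-c=1/(n+1)$, this is the required bound.
\end{proof}

It remains only to rescale.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\delta_0=\min\{(n+1)^{-(n+1)},\eta_0/(n+1)\}$. By Theorem \ref{thm:gap}, applied to $\omega/(n+1)$, we may take $M=\PP^n$. Then $[\omega]=t[\omega_{\PP^n}]$ for some $t>0$. Since $[\Rc(\omega)]=[\omega_{\PP^n}]$, condition \eqref{eq:ric} forces $t\leq1$, and the volume hypothesis gives $t\geq t^n>1-\delta$. The metric $\tomega=\omega/((n+1)t)$ lies in $2\pi c_1(\sO(1))$ and satisfies
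$$\Rc(\tomega)\geq(n+1)t\,\tomega\geq\big(n+1-(n+1)\delta\big)\tomega .$$
Theorem \ref{thm:pn}, with $\eta=(n+1)\delta$, provides an automorphism $\sigma$ such that the distance $d_0$ of $\sigma^*\omega_{FS}$ satisfies $|d_{\tomega}-d_0|\leq C\delta^\kappa$. Consequently
$$\big|d_\omega-d_{\sigma^*\omega_{\PP^n}}\big|=\sqrt{n+1}\,\big|\sqrt t\,d_{\tomega}-d_0\big|\leq C\delta^\kappa+C(1-\sqrt t)\leq C\delta^\kappa .$$
Thus $\sigma:(M,\omega)\to(\PP^n,\omega_{\PP^n})$ is a bijection that changes distances by at most $C\delta^\kappa$, and the theorem follows.
\end{proof}

\end{document}
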